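\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,empheq,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ints}{\int_{\R^n}}
\newcommand{\intS}{\int_{\mathbb{S}^{n-1}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dsig}{\,\mathrm{d}\sigma}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Lifespan estimates for the damped compressible \\ Euler equations via a product of two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\small
We give a short elementary proof of the upper bounds of Lai and Schiavone for the lifespan of small perturbations of a constant state in the compressible Euler equations with time dependent damping, in dimensions one, two and three. The original proof treats the pressure in an Orlicz space and ends with a blow-up lemma for second order differential inequalities. We discard the nonlinear part of the pressure and use the convective term instead, which the energy inequality lets us estimate in the same way for every adiabatic index $\gamma$. The product of the weighted mass and the weighted momentum then satisfies a first order inequality that integrates explicitly. One computation covers all the cases. It also includes the isothermal gas $\gamma=1$, and the constant in the lifespan bound does not depend on $\gamma$.
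\end{abstract}

\begin{keyword}\small
Compressible Euler equations \sep time dependent damping \sep blow-up \sep lifespan \sep energy inequality

\MSC[2020] 35Q31 \sep 35B44 \sep 35L65 \sep 76N15
\end{keyword}

\end{frontmatter}


\section{Introduction}

The density $\rho>0$ and the velocity $u$ of an isentropic gas in $\R^n$, $n\in\{1,2,3\}$, slowed down by friction, obey the system
\begin{subequations}\label{main}
\begin{empheq}[left=\empheqlbrace]{align}
&\rho_t+\nabla\cdot(\rho u)=0, \label{eq:mass}\\
&(\rho u)_t+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)+d(t)\,\rho u=0, \label{eq:momentum}\\
&\rho(0,x)=1+\e\rho_0(x),\qquad u(0,x)=\e u_0(x). \label{eq:data}
\end{empheq}
\end{subequations}
The pressure and the friction coefficient are
\begin{equation*}
p(\rho)=\frac{\rho^\gamma}{\gamma},\qquad d(t)=\frac{\mu}{(1+t)^\lambda},
\qquad\text{with }\gamma\ge1,\ \mu\ge0,\ \lambda\ge1,
\end{equation*}
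in units where the background density and the background sound speed are both $1$. The parameter $\e>0$ is small, and $\rho_0,u_0$ are fixed smooth functions with
\begin{equation}\label{data}
\rho_0(x)=0,\quad u_0(x)=0\qquad\text{for $|x|>R$,}
\end{equation}
where we may take $R\ge1$. By a \emph{solution} on $[0,T)$ we mean a $C^1$ solution on $[0,T)\times\R^n$ with positive density. The \emph{lifespan} $T_\e$ is the supremum of the times $T$ for which there is one.

\subsection{The undamped case}

For $\mu=0$, Sideris \cite{Sideris1985} proved that arbitrarily small disturbances can produce singularities in three dimensions, and Rammaha \cite{Rammaha1989} did so in two. Jin and Zhou \cite{JinZhou} simplified the argument by means of an exponential test function. For $\gamma=2$ their method gives
\begin{equation}\label{eq:undamped}
T_\e\le
\begin{cases}
C\e^{-1}&\text{if $n=1$,}\\
C\e^{-2}&\text{if $n=2$,}\\
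\exp(C\e^{-1})&\text{if $n=3$.}
\end{cases}
\end{equation}
Lower bounds of the same form are known for rotationally invariant data when $n=2$ \cite{Alinhac1993} and for irrotational data when $n=3$ \cite{Sideris1991}. For the isothermal gas, Lai, Xiang and Zhou \cite{LaiXiangZhou} proved non-existence of global solutions near a plane shock.

Recently Sideris \cite{Sideris2026} obtained the bound $\exp(C\e^{-1})$ for $n=3$ and every $\gamma>1$, under a localized positivity condition on the data, for bounded weak solutions that spread no faster than sound. His proof iterates a nonlinear integral inequality derived from d'Alembert's formula.

\subsection{The damped case}

The ranges of $(\lambda,\mu)$ leading to global existence or to blow-up were studied by Pan \cite{Pan2016a,Pan2016b} for $n=1$, and by Hou and Yin \cite{HouYin2017} and Hou, Witt and Yin \cite{HouWittYin2018} for $n\in\{2,3\}$. The threshold is $(\lambda,\mu)=(1,3-n)$. Sugiyama \cite{Sugiyama2018} found the sharp order of the lifespan for $n=1$ by using Riemann invariants.

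Lai and Schiavone \cite{LaiSchiavone} then proved, for every $\gamma>1$, that \eqref{eq:undamped} remains true when $\lambda>1$, and that for $\lambda=1$ the dimension $n$ is in effect replaced by $n+\mu$. These are Theorems~\ref{thm1} and~\ref{thm2} below. Cai, Lai and Su \cite{CaiLaiSu} showed that the second result is sharp for irrotational data in the plane. To our knowledge, \cite{LaiSchiavone} contains the only earlier proof of the two theorems in their full range.


\section{Aims and results}

Our aim is a simpler proof of the two theorems of \cite{LaiSchiavone}. The hypotheses involve the function
\begin{equation}\label{def:phi}
\phi(x):=\intS e^{x\cdot\sigma}\dsig,
\end{equation}
where $\mathrm{d}\sigma$ is the uniform probability measure on the unit sphere, so that $\phi(x)=\cosh x$ if $n=1$. In \cite{LaiSchiavone} the theorems are stated for $\gamma>1$. The value $\gamma=1$ needs no extra work here.

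\begin{theorem}\label{thm1}
Fix $n\in\{1,2,3\}$, $\gamma\ge1$, $\lambda>1$ and $\mu\ge0$, and let $\rho_0,u_0$ obey \eqref{data} and
\begin{equation}\label{eq:positivity}
a:=\ints\rho_0\,\phi\dx>0,\qquad b:=\ints u_0\cdot\nabla\phi\dx>0.
\end{equation}
There are constants $\e_0,C>0$ such that, for $0<\e\le\e_0$, the lifespan of \eqref{main} is finite and
\begin{equation*}
T_\e\le
\begin{cases}
C\e^{-\frac{2}{3-n}}&\text{if $n\in\{1,2\}$,}\\
\exp(C\e^{-1})&\text{if $n=3$.}
\end{cases}
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm2}
Fix $n\in\{1,2\}$, $\gamma\ge1$, $\lambda=1$ and $0\le\mu\le3-n$, and let $\rho_0,u_0$ obey \eqref{data} and \eqref{eq:positivity}. There are constants $\e_0,C>0$ such that, for $0<\e\le\e_0$, the lifespan of \eqref{main} is finite and
\begin{equation*}
T_\e\le
\begin{cases}
C\e^{-\frac{2}{3-n-\mu}}&\text{if $\mu<3-n$,}\\
\exp(C\e^{-1})&\text{if $\mu=3-n$.}
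\end{cases}
\end{equation*}
\end{theorem}

We work with the moments $X=\int(\rho-1)\phi\dx$ and $Y=\int\rho u\cdot\nabla\phi\dx$. The equation for $Y$ contains two non-negative nonlinear terms, one from the pressure and one from convection. The proof rests on two observations.

First, it pays to keep the convective term and drop the other, which is the opposite of the choice made in \cite{JinZhou,LaiSchiavone}. The convective term is quadratic in $u$ for every $\gamma$, so the Cauchy--Schwarz inequality bounds it from below once we control the integral of $\rho\phi$ over the disturbed region. The energy inequality provides this control.

Second, the product $XY$ satisfies a closed first order differential inequality of Bernoulli type, whatever the coefficient $d(t)$ is. Integrating it gives
\begin{equation}\label{eq:master}
\int_0^{T_\e}(1+t)^{-\frac{n-1}{2}}\exp\left(-\frac12\int_0^t d(s)\ds\right)\dt\le\frac{C_0}{\e},
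\end{equation}
with $C_0:=16\sqrt2\,(2\pi R)^{\frac{n-1}{2}}e^R/\sqrt{ab}$. Both theorems follow by evaluating the left-hand side.

\begin{remark}[\emph{Comparison with the earlier proofs}]
The proof in \cite{LaiSchiavone} has three main parts. Luxemburg norm estimates handle the pressure, which behaves like different powers for small and large $\rho-1$. Multipliers remove the damping, and for $\lambda=1$ this takes a Liouville transform and two additional multipliers. Finally, a two-power version of the blow-up lemma of Li and Zhou \cite{LiZhou1995} is proved by comparison and rescaling. Here the first part is replaced by the inequalities \eqref{eq:weightedmass} and \eqref{eq:CS}, and the other two by the computation \eqref{eq:product} and one integrating factor.

Even for $\gamma=2$ and $\mu=0$, we avoid the second order lemma of \cite{JinZhou}, with its change of time variable and its cut-off function. In that special case, however, \cite{JinZhou} needs only $X(0)+Y(0)>0$, while we use both conditions \eqref{eq:positivity}, as \cite{LaiSchiavone} does.
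\end{remark}

\begin{remark}[\emph{Borrowed ideas}]
The function $\phi$ was introduced in blow-up problems by Yordanov and Zhang \cite{YordanovZhang2006}. The moments $X,Y$ and the identities \eqref{eq:identities}, without damping, are in \cite{JinZhou}. Applying the Cauchy--Schwarz inequality to the convective term goes back to the large data theorem of Sideris \cite{Sideris1985}, and convection is also the source of blow-up in the isothermal problem of \cite{LaiXiangZhou}. The integrating factor $m$ below is, up to a constant, the multiplier of Lai and Takamura \cite{LaiTakamura2018}. Reduction to a first order inequality is familiar for wave equations with a derivative nonlinearity, see \cite{LaiTakamura2019}. The steps we have not met in the literature on this problem are the use of the energy in \eqref{eq:weightedmass} and the passage to the product in \eqref{eq:product}.
\end{remark}

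\begin{remark}[\emph{Other pressures and dampings}]
The proof of \eqref{eq:master} uses only that $d$ is continuous and non-negative, and that $p\in C^2(0,\infty)$ satisfies $p'>0$, $p''\ge0$ and $p'(1)=1$. The constant $C_0$ depends on neither $p$ nor $d$. In particular, $C$ in Theorems~\ref{thm1} and~\ref{thm2} is independent of $\gamma$. The threshold $\e_0$ depends only on $n$, $\gamma$, $\rho_0$ and $u_0$.
\end{remark}

\begin{notations}
We write $B_r:=\{x\in\R^n:|x|\le r\}$, denote by $\nabla^2\phi$ the Hessian matrix of $\phi$, and set
\begin{equation*}
m(t):=\exp\left(\int_0^t d(s)\ds\right).
\end{equation*}
\end{notations}


\section{Finite speed of propagation, energy inequality}\label{sec:energy}

Local solutions exist for small $\e$ by the theory of symmetric hyperbolic systems \cite{Kato1975,Majda1984}. From now on $(\rho,u)$ is any solution on an interval $[0,T)$. The next fact is classical, see \cite{Sideris1985,SiderisThomasesWang2003}, and is used without proof in \cite{LaiSchiavone}. Appendix~\ref{app:speed} contains a proof.

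\begin{lemma}\label{lem:speed}
Under the assumption \eqref{data}, we have $\rho(t,x)=1$ and $u(t,x)=0$ whenever $0\le t<T$ and $|x|>R+t$.
\end{lemma}

Define the relative internal energy $\Pi\ge0$ on $(0,\infty)$ by
\begin{equation*}
\Pi''(\rho)=\frac{p'(\rho)}{\rho},\qquad \Pi(1)=\Pi'(1)=0,
\end{equation*}
so that $\rho\Pi'(\rho)-\Pi(\rho)=p(\rho)-p(1)$. The energy density and its flux are
\begin{equation*}
\eta:=\tfrac12\rho|u|^2+\Pi(\rho),\qquad q:=\big(\eta+p(\rho)-p(1)\big)u.
\end{equation*}
Adding \eqref{eq:mass} multiplied by $\Pi'(\rho)-\frac12|u|^2$ to \eqref{eq:momentum} multiplied by $u$ gives the usual energy identity
\begin{equation}\label{eq:localenergy}
\eta_t+\nabla\cdot q=-d(t)\rho|u|^2\le0.
\end{equation}
By Lemma~\ref{lem:speed} we may integrate it over $\R^n$, and so
\begin{equation}\label{eq:energy}
\ints\Pi(\rho(t,x))\dx\le E_0:=\ints\eta(0,x)\dx\qquad\text{for $0\le t<T$.}
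\end{equation}

We shall use two pointwise inequalities, valid for all $\rho>0$:
\begin{equation}\label{eq:pointwise}
p(\rho)-p(1)\ge\rho-1,\qquad \rho\le3+\Pi(\rho).
\end{equation}
The first holds because $p$ is convex and $p'(1)=1$. The second is trivial for $\rho\le3$. For $\rho\ge3$ it follows from $\Pi'(\rho)\ge\log\rho\ge1$, which is true since $p'\ge1$ on $[1,\infty)$.


\section{Proof of Theorem~\ref{thm1}}\label{sec:proof1}

We first prove \eqref{eq:master} for an arbitrary continuous $d\ge0$. The assumption $\lambda>1$ enters only in the last paragraph of the section.

\subsection{The test function}

From \eqref{def:phi} we read off that $\Delta\phi=\phi$ and $0<\phi(x)\le e^{|x|}$. For $v\in\R^n$, the Cauchy--Schwarz inequality on the sphere gives
\begin{equation}\label{eq:logconvex}
(v\cdot\nabla\phi)^2
\le\intS e^{x\cdot\sigma}\dsig\intS(v\cdot\sigma)^2e^{x\cdot\sigma}\dsig
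=\phi\;v\cdot(\nabla^2\phi)v.
\end{equation}
Writing $x=(x_1,x')$, we have $x_1\le\sqrt{r^2-|x'|^2}\le r-\frac{|x'|^2}{2r}$ on $B_r$. Hence, by rotational symmetry and an integration in $x_1$,
\begin{equation}\label{eq:intphi}
\int_{B_r}\phi\dx=\int_{B_r}e^{x_1}\dx
\le e^r\int_{\R^{n-1}}e^{-\frac{|x'|^2}{2r}}\dx'
=(2\pi r)^{\frac{n-1}{2}}e^r.
\end{equation}
For $n=1$ the integral in $x'$ is to be read as $1$.

Now set
\begin{equation*}
X(t):=\ints(\rho-1)\phi\dx,\qquad Y(t):=\ints\rho u\cdot\nabla\phi\dx.
\end{equation*}
Test \eqref{eq:mass} against $\phi$ and \eqref{eq:momentum} against $\nabla\phi$. By Lemma~\ref{lem:speed}, the functions $X,Y$ are $C^1$ and integration by parts produces no boundary terms. Since $\Delta\phi=\phi$, we find
\begin{equation}\label{eq:identities}
\begin{aligned}
X'&=Y,\\
Y'+d(t)Y&=\ints\big(p(\rho)-p(1)\big)\phi\dx+\ints\rho\,u\cdot(\nabla^2\phi)u\dx.
\end{aligned}
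\end{equation}
As $\e\to0$ we have $Y(0)=\e b+O(\e^2)$ and $E_0=O(\e^2)$. We can therefore fix $\e_0\in(0,1]$ such that, for $0<\e\le\e_0$, the initial density is positive and
\begin{equation}\label{eq:initial}
X(0)=\e a,\qquad Y(0)\ge\frac{\e b}{2},\qquad E_0\le1.
\end{equation}

\subsection{Estimate for the convective term}

By the second inequality in \eqref{eq:pointwise}, together with \eqref{eq:intphi}, \eqref{eq:energy} and $E_0\le1$,
\begin{equation}\label{eq:weightedmass}
\int_{B_{R+t}}\rho\phi\dx
\le3\int_{B_{R+t}}\phi\dx+e^{R+t}\ints\Pi(\rho)\dx
\le V(t),
\end{equation}
where
\begin{equation*}
V(t):=4\big(2\pi R(1+t)\big)^{\frac{n-1}{2}}e^{R+t}.
\end{equation*}
Here we used $1\le R+t\le R(1+t)$. Since $\rho-1$ and $u$ vanish outside $B_{R+t}$, it follows that $X\le V$ and, by \eqref{eq:logconvex} and the Cauchy--Schwarz inequality, that
\begin{equation}\label{eq:CS}
Y^2\le\left(\int_{B_{R+t}}\sqrt{\rho\phi}\,\sqrt{\rho\,u\cdot(\nabla^2\phi)u}\dx\right)^{2}
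\le V\ints\rho\,u\cdot(\nabla^2\phi)u\dx.
\end{equation}
The pressure integral in \eqref{eq:identities} is at least $X$, by the first inequality in \eqref{eq:pointwise}. We have thus shown that, on $[0,T)$,
\begin{equation}\label{eq:system}
X'=Y,\qquad Y'+d(t)Y\ge X+\frac{Y^2}{V},\qquad X\le V.
\end{equation}

\subsection{The product of the moments}

By \eqref{eq:system} we have $X'=Y$ and $(mY)'\ge mX$, so $X$ and $mY$ increase for as long as both are positive. They are positive at $t=0$ by \eqref{eq:initial}. Hence $X,Y>0$ on all of $[0,T)$.

Using \eqref{eq:system} again, we compute
\begin{equation}\label{eq:product}
\begin{aligned}
(XY)'-\big(2-d(t)\big)XY
&\ge(X-Y)^2+\frac{X}{V}\,Y^2\\
&\ge\frac{X}{V}\big[(X-Y)^2+Y^2\big]
\ge\frac{(XY)^{3/2}}{2V}.
\end{aligned}
\end{equation}
The second step uses $X\le V$. For the third, note that the bracket is at least $X^2/2$ and at least $Y^2$, hence at least $\frac12\max\{X,Y\}^2\ge\frac12X^{1/2}Y^{3/2}$.

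In terms of $Z:=m\,e^{-2t}XY>0$, inequality \eqref{eq:product} reads
\begin{equation*}
Z'\ge\frac{e^t}{2V\sqrt m}\,Z^{3/2},
\qquad\text{that is,}\qquad
-\big(Z^{-1/2}\big)'\ge\frac{e^t}{4V\sqrt m}.
\end{equation*}
We integrate, and use $Z^{-1/2}>0$ and \eqref{eq:initial}, to obtain
\begin{equation*}
\int_0^T\frac{e^t}{4V(t)\sqrt{m(t)}}\dt\le Z(0)^{-1/2}\le\frac{\sqrt2}{\e\sqrt{ab}}.
\end{equation*}
Inserting the definition of $V$ and letting $T\uparrow T_\e$ gives \eqref{eq:master}.

Finally, let $\lambda>1$. Then $m(t)\le e^{\mu/(\lambda-1)}$, so \eqref{eq:master} implies
\begin{equation}\label{eq:final}
\int_0^{T_\e}(1+t)^{\kappa-1}\dt\le\frac{C_1}{\e}
\end{equation}
with $\kappa=\frac{3-n}{2}\ge0$ and $C_1=C_0\,e^{\mu/(2\lambda-2)}$. For any $\kappa\ge0$ and $\e\le1$, inequality \eqref{eq:final} forces $T_\e<\infty$ and
\begin{equation}\label{eq:bounds}
1+T_\e\le
\begin{cases}
(1+\kappa C_1)^{1/\kappa}\,\e^{-1/\kappa}&\text{if $\kappa>0$,}\\
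\exp(C_1\e^{-1})&\text{if $\kappa=0$.}
\end{cases}
\end{equation}
This is Theorem~\ref{thm1}. \qed


\section{Proof of Theorem~\ref{thm2}}

For $\lambda=1$ we have $m(t)=(1+t)^\mu$. Thus \eqref{eq:master} is exactly \eqref{eq:final} with $\kappa=\frac{3-n-\mu}{2}\ge0$ and $C_1=C_0$, and \eqref{eq:bounds} gives the claim. \qed


\appendix
\renewcommand*{\thesection}{\Alph{section}}

\section{Proof of Lemma~\ref{lem:speed}}\label{app:speed}

We use the standard energy argument on backward cones; compare \cite[Lemma~3.2]{SiderisThomasesWang2003}, \cite[Section~2]{CaiLaiSu} and \cite[Theorem~2]{Sideris2026}. It relies only on the pointwise identity \eqref{eq:localenergy}, whose derivation did not involve the lemma.

Let $0<t_0<T$ and $|x_0|>R+t_0$. Choose $c>1$ with $|x_0|>R+ct_0$, and put
\begin{equation*}
K_t:=\{x\in\R^n:|x-x_0|\le c(t_0-t)\},\qquad 0\le t\le t_0.
\end{equation*}
The energy density $\eta\ge0$ vanishes only at the state $(\rho,u)=(1,0)$. Since $\Pi''(1)=p'(1)=1$, as $(\rho,u)\to(1,0)$ we have
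\begin{equation*}
\eta=\frac{1+o(1)}{2}\big((\rho-1)^2+|u|^2\big),\qquad
|q|\le\eta|u|+(1+o(1))|\rho-1|\,|u|.
\end{equation*}
Hence $|q|\le c\eta$ for all states close enough to $(1,0)$.

By \eqref{data}, $\eta(0,\cdot)=0$ on $K_0$. By continuity there is a largest $\tau\in[0,t_0]$ such that $\eta(t,\cdot)=0$ on $K_t$ for all $t\le\tau$. Suppose that $\tau<t_0$. The solution is uniformly continuous on $[0,t_0]\times K_0$, so there is $\tau'\in(\tau,t_0)$ such that $|q|\le c\eta$ on $K_t$ for $\tau\le t\le\tau'$. For these $t$, with $\nu$ the outer unit normal, \eqref{eq:localenergy} and the divergence theorem give
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\int_{K_t}\eta\dx\le-\int_{\partial K_t}(c\eta+q\cdot\nu)\,\mathrm dS\le0.
\end{equation*}
So $\eta(t,\cdot)=0$ on $K_t$ up to time $\tau'$, which contradicts the choice of $\tau$. Therefore $\tau=t_0$, and $(\rho,u)(t_0,x_0)=(1,0)$. \qed


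\end{document}
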